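\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\LL{\mathbb L}
\def\eps{\varepsilon}\def\1{\mathds 1}\def\bA{\mathbf A}\def\fh{\mathfrak h}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cH{\mathcal H}\def\cJ{\mathcal J}
\def\cK{\mathcal K}\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cZ{\mathcal Z}
\def\negl{\mathcal O_s(\eps^\infty)}
\DeclareMathOperator{\Ran}{Ran}\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\dist}{dist}

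\title{Exponentially accurate approximate eigenfunctions\\ for some aperiodic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the two-scale Schr\"odinger and Dirac operators
\[
H_\eps=T(-i\nabla_x+\bA(x,\eps x))+V(x,\eps x),\qquad x\in\R^d,
\]
whose coefficients are periodic in their first argument. Starting from an effective Hamiltonian of degree $m\in\{1,2\}$, attached to one point of the local Bloch spectrum, Meng constructed approximate eigenfunctions with residual $O(\eps^{m/2+1/4})$. Under the same hypotheses we obtain the optimal exponent $m/2+1/2$.

Our main result concerns elliptic effective symbols. After correcting the energies, we obtain the residual $O(e^{-c/\eps})$ for coefficients analytic in the slow variable, $O(\exp(-c\eps^{-1/s}))$ for Gevrey-$s$ coefficients, and $O(\eps^\infty)$ for smooth ones. These bounds hold in every dimension and allow band crossings and degenerate levels. They are uniform over an orthonormal family of order $\eps^{-d}$ states in an energy window independent of $\eps$. If all the Bloch spectrum at the given energy comes from such points, these families are complete up to an error of the same size. Applications include exponentially thin Landau levels and exponentially flat supercell bands.
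\end{abstract}

\section{Introduction}

A crystal that is slowly strained, doped on a long scale, or stacked on a slightly different lattice has no translation symmetry, so Bloch theory does not apply to it. On the atomic scale, however, it still looks periodic. One would like to recover its states and energies from this local band structure.

We work with the operators
\begin{equation}\label{eq:H}
H_\eps=T(-i\nabla_x+\bA(x,\eps x))+V(x,\eps x),\qquad x\in\R^d,\quad 0<\eps\ll1,
\end{equation}
in the setting of \cite{Meng}:
\begin{itemize}
\item The potentials $\bA(x,X)\in\R^d$ and $V(x,X)\in\R$ are smooth, and periodic in $x$ with respect to a lattice $\LL$.
\item Either $T(\xi)=|\xi|^2$, or $d=2$ and $T(\xi)=\sigma_1\xi_1+\sigma_2\xi_2+M_0\sigma_3$, with Pauli matrices $\sigma_i$ and $M_0\in\R$. We write $r\in\{2,1\}$ for the order of $T$.
\end{itemize}
The local band structure is the spectrum of
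\[
h(z)=T(-i\nabla_x+k+\bA(x,X))+V(x,X),\qquad z=(k,X)\in\R^{2d},
\]
acting on periodic functions. We ask how accurately the behavior of $h$ near one point $z_0=(k_0,X_0)$ determines states and energies of $H_\eps$.

\subsection{Local hypotheses and the main results}

Let $e_0$ be an eigenvalue of $h(z_0)$ of multiplicity $J$. Meng \cite{Meng} assumes that the $J$ bands through $e_0$ are described to leading order by a homogeneous matrix polynomial $f_m$ of degree $m\in\{1,2\}$, and derives an effective Hamiltonian $\fh$ with principal symbol $f_m$. His main result \cite[Theorem 3.3]{Meng} turns a localized eigenfunction of $\fh$ with eigenvalue $\mu$ into a function $\Theta_\eps$, of norm of order one, with
\begin{equation}\label{eq:Meng}
\|(H_\eps-e_0-\eps^{m/2}\mu)\Theta_\eps\|=O(\eps^{m/2+1/4}).
\end{equation}
We improve this in three ways.

First, \eqref{eq:Meng} holds with the error $O(\eps^{(m+1)/2})$ under the same hypotheses (Theorem \ref{th:sharp}). No larger exponent is possible at the energy $e_0+\eps^{m/2}\mu$.

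Second, suppose that $f_m(z)$ is invertible for $z\ne0$. This covers nondegenerate band extrema, but $f_m$ may also be indefinite, as at a conical crossing. Theorem \ref{th:main}, our main result, gives corrected energies $E_j$ and compactly supported orthonormal functions $\Theta_j$ with
\[
\|(H_\eps-E_j)\Theta_j\|=\begin{cases}
O(e^{-c/\eps})&\text{for coefficients analytic in $X$ near $X_0$},\\
O(\exp(-c\eps^{-1/s}))&\text{for coefficients Gevrey-$s$ in $X$ near $X_0$},\\
O(\eps^\infty)&\text{for smooth coefficients}.
\end{cases}
\]
There is one such pair for every eigenvalue $\mu_j$ of $\fh$ with $\eps^{m/2}|\mu_j|\le\lambda_0$, counted with multiplicity. Here $\lambda_0>0$ is independent of $\eps$. Nothing is assumed about $h$ away from $z_0$.

Third, suppose that $e_0$ belongs to the local Bloch spectrum only at such points. Then a perturbation of $H_\eps$ of the size just displayed makes these functions exact eigenfunctions, and leaves no other spectrum in a fixed neighborhood of $e_0$ (Theorem \ref{th:complete}).

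\subsection{Applications and exponentially flat bands}

Theorem \ref{th:main} applies directly to the harmonic oscillator regime of \cite[Section 7]{Meng}, where it replaces the residual $O(\eps^{5/4})$. There are two further applications.
\begin{itemize}
\item The effective symbol of a periodic crystal in a weak constant magnetic field is not elliptic, but it becomes so after one degree of freedom is removed. We obtain the residual $O(e^{-c/\eps})$ at the Landau levels of band extrema and Dirac points, together with a converse (Theorem \ref{th:Landau}).
\item For commensurate supercells, the flatness bound $O(\eps^{m/2+1/4})$ of \cite[Theorem 10.2]{Meng} becomes exponentially small at an analytic elliptic point (Corollary \ref{cor:flat}).
\end{itemize}
Section \ref{sec:sharp} shows that ellipticity cannot simply be dropped, and that the rate $e^{-c/\eps}$ is optimal up to the value of $c$. We do not determine the best $c$, and we do not prove that the exponent $1/s$ is optimal for $1<s<\infty$.

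\subsection{Related literature}

Chen, Jiang, Meng and Zhang \cite{CJMZ} periodize the construction of \cite{Meng}. They keep the residual $O(\eps^{5/4})$ and remark that more correctors might improve it.

Treating $x$ and $\eps x$ as independent variables is classical. It underlies the effective Hamiltonians of Buslaev \cite{Buslaev}, G\'erard, Martinez and Sj\"ostrand \cite{GMS}, and Dimassi \cite{Dimassi}. Panati, Spohn and Teufel \cite{PST} decouple isolated families of bands modulo $O(\eps^\infty)$. High-order expansions at a well go back to Simon \cite{Simon} and Helffer and Sj\"ostrand \cite{HS84}. Armstrong and Venkatraman \cite{AV} treat the bottom of the spectrum of a slowly confined periodic operator. Becker and Wittsten \cite{BW} construct quasimodes to all orders for one-dimensional $2\times2$ systems whose eigenvalues meet at the well. Our Theorem \ref{th:sharp}, and the power series in Theorem \ref{th:main}(iii), use this classical method.

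Exponentially precise results are known in other settings. For semiclassical Schr\"odinger operators they come from Agmon estimates \cite{HS84,Outassourt}; Guo \cite{Guo} treats a matrix potential. With one degree of freedom, there are the works of Helffer and Sj\"ostrand on Harper's equation and weak magnetic fields \cite{HSHarper,HS89}, the complex WKB method of Fedotov and Klopp \cite{FK}, and analytic Bohr--Sommerfeld rules \cite{Duraffour}. Theorem \ref{th:Landau} is close in spirit to \cite{HSHarper,HS89}. Cornean, Helffer and Purice \cite{CHP} prove that gaps open near a Dirac crossing in a weak, possibly nonconstant, field. To our knowledge, the exponential and Gevrey bounds of Theorems \ref{th:main} and \ref{th:complete} are new for \eqref{eq:H} in general dimension and at band crossings.

As in \cite{HS84,BW}, we compare $H_\eps$ with an operator that has a single well. The usual way to build it is to add a positive term away from the well, which is not suited to an indefinite symbol. We instead truncate the creation and annihilation operators at a level of order $1/\eps$, and keep $\fh$ above that level. Decay in the Hermite basis then follows from a Combes--Thomas argument \cite{CT}. Functions of a truncated position matrix were used for numerical purposes in \cite{HEG}, and we bound their entries by polynomial approximation, following the idea of \cite{DMS}.

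\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec:lift} fixes notation and Section \ref{sec:results} states the results. The one-well operator is studied in Section \ref{sec:ref}. Sections \ref{sec:quasi} and \ref{sec:complete} prove the three theorems. Sections \ref{sec:Landau} and \ref{sec:flat} give the applications, and Section \ref{sec:sharp} discusses sharpness. Two elementary lemmas are proved in Appendix \ref{app}.

\section{Two-scale lift and notation}\label{sec:lift}

\subsection{Two-scale lift}

Let $\Omega$ be a unit cell of $\LL$, $\LL^*$ the dual lattice, and $\Omega^*$ the Brillouin zone. Put $\cK=L^2_{\rm per}(\Omega)$ and $\cD=H^r_{\rm per}(\Omega)$, with the appropriate number of components. The Bloch transform $(\cU\psi)_k(x)=\sum_{R\in\LL}\psi(x+R)e^{-ik\cdot(x+R)}$ satisfies
\begin{equation}\label{eq:Bloch}
\int_{\Omega^*}\|(\cU\psi)_k\|_\cK^2\,dk=|\Omega^*|\,\|\psi\|^2 .
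\end{equation}
By $H_\eps$ we mean a self-adjoint realization whose domain contains the compactly supported $H^r$ functions. For the local statements we may cut off $\bA$ and $V$ outside a fixed ball around $X_0$. In all the proofs of Sections \ref{sec:ref}--\ref{sec:Landau}, therefore, the coefficients and their derivatives grow at most polynomially.

Set $\eta=\sqrt\eps$ and $D=-i\nabla_y$. For $z=(k,X)$ and $U\in\cS(\R^d_y;\cD)$, define
\begin{align*}
\cH_zU&=\big[T(-i\nabla_x+k+\eta D+\bA(x,X+\eta y))+V(x,X+\eta y)\big]U,\\
(\cT_zU)(x)&=|\Omega|^{1/2}\eps^{d/4}e^{ik\cdot x}\,U(x,\eta x-X/\eta).
\end{align*}
The chain rule gives the exact identity
\begin{equation}\label{eq:inter}
H_\eps\cT_z=\cT_z\cH_z .
\end{equation}
The norms of $L^2(\R^d;\cK)$ and $L^2(\R^d;\cD)$ are written $\|\cdot\|$ and $\|\cdot\|_\cD$.

\subsection{Notation}

\noindent{\bf Hermite basis.} Let $a_i=(y_i+iD_i)/\sqrt2$, $N=\sum_ia_i^*a_i$, $\Lambda=(N+1)^{1/2}$ and $\Pi_n=\1(N\le n)$. The Hermite functions are $g_\alpha$, $\alpha\in\N^d$, and $g=g_0$ is the Gaussian. The norms $\|\Lambda^p\cdot\|$ define the topology of $\cS$.

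\medskip
\noindent{\bf Regularity.} For $1\le s<\infty$, the coefficients are \emph{of class $s$ near $X_0$} if
\[
|\partial_X^\gamma(V,\bA,\nabla_x\bA)(x,X)|\le C^{1+|\gamma|}(\gamma!)^s
\]
for all $\gamma$, all $x$, and all $X$ near $X_0$. Thus $s=1$ means analytic in $X$. Smooth coefficients are of class $s=\infty$.

\medskip
\noindent{\bf Negligible and tempered families.} For $s<\infty$, a quantity is \emph{negligible}, written $\negl$, if it is $O(\exp(-c\eps^{-1/s}))$ for some $c>0$. For $s=\infty$ this means $O(\eps^p)$ for every $p$. A family $U_\eps$ is \emph{tempered} if each $\|\Lambda^pU_\eps\|$ is bounded by a power of $1/\eps$. Since
\begin{equation}\label{eq:interp}
\|\Lambda^pU\|^2\le\|U\|\,\|\Lambda^{2p}U\|,
\end{equation}
a tempered family that is negligible in $L^2$ is negligible in $\cS$.

\medskip
\noindent{\bf Parameters.} We choose small constants $\rho\gg\delta\gg\lambda_0$, in this order, and then take $\eps$ small. Fix $\chi\in C_c^\infty(\{|X|<\rho\})$ equal to $1$ for $|X|\le\rho/2$, and put $\chi_\eps(y)=\chi(\eta y)$. Let $M$ be the largest multiple of $8$ with $\eps M\le\delta^2$, so that $\eps M\ge\delta^2/2$. Put $C_0=4\sqrt d$.

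\medskip
The next two lemmas carry estimates from the lifted space back to $L^2(\R^d)$.

\begin{lemma}\label{lem:trace}
For each $G\in\LL^*$, the map $\cT_z$ is isometric on $\Ran\1(\eta D\in\Omega^*+G)$. In general,
\[
\|\cT_zU\|\le C\|\langle\eta D\rangle^dU\|\le C\|\Lambda^dU\|.
\]
\end{lemma}

\begin{lemma}\label{lem:Hermite}
Fix $z=(k,X)$. Uniformly for $u,u'\in\Ran\Pi_M$ with $\|u\|_\cD,\|u'\|_\cD\le1$:
\begin{enumerate}
\item[(a)] $(1-\chi_\eps)u$ and $\cH_z(1-\chi_\eps)u$ are $O(e^{-c/\eps})$ in every norm $\|\Lambda^p\cdot\|$;
\item[(b)] $\langle\cT_z\chi_\eps u,\cT_z\chi_\eps u'\rangle=\langle u,u'\rangle+O(e^{-c/\eps})$;
\item[(c)] $\langle\cT_z\chi_\eps u,\cT_{z'}\chi_\eps u'\rangle=O(e^{-c/\eps})$ if $z'=(k',X)$ and $\dist(k-k',\LL^*)>2C_0\delta$.
\end{enumerate}
Moreover, $\|\1(|\eta y|\ge C_0\delta)u\|\le d\,2^{-M}\|u\|$ for all $u\in\Ran\Pi_M$, and likewise with $D$ in place of $y$.
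\end{lemma}

\section{Behavior of \texorpdfstring{$h(k,X)$}{h(k,X)} near a well and main results}\label{sec:results}

\subsection{The effective Hamiltonian}

Write the Taylor series of $h(z_0+z)-e_0$ as $h_0+h_1(z)+h_2(z)+\cdots$, with $h_l$ homogeneous of degree $l$. Let $P$ be the orthogonal projection onto $\Ker h_0$. Put $Q=1-P$, and let $S=h_0^{-1}Q:\cK\to\cD$ be the reduced resolvent.

\begin{assumption}\label{ass:local}
The rank $J$ of $P$ is positive. Either $m=1$, or $m=2$ and $Ph_1(z)P=0$ for all $z$.
\end{assumption}

Let $L_l$ be the Weyl quantization of $h_l$, with $k$ replaced by $D$ and $X$ by $y$. By Taylor's formula, for fixed $U\in\cS(\R^d;\cD)$ and every $K$,
\begin{equation}\label{eq:Taylor}
(\cH_{z_0}-e_0)U=\Big(h_0+\sum_{l=1}^K\eta^lL_l\Big)U+O_\cS(\eta^{K+1}).
\end{equation}
The effective symbol, and the effective Hamiltonian on $L^2(\R^d;\Ran P)$, are
\[
f_m=\begin{cases}Ph_1P,&m=1,\\P(h_2-h_1Sh_1)P,&m=2,\end{cases}
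\qquad
\fh=\begin{cases}PL_1P,&m=1,\\P(L_2-L_1SL_1)P,&m=2.\end{cases}
\]

These are the objects of \cite{Meng}. Indeed, let $P(\cdot)$ be the spectral projection onto the $J$ bands. Then \cite[Assumption 3.1]{Meng} gives $(h(z_0+z)-e_0)P(z_0+z)=f_m^{\rm eff}(z)+O(|z|^{m+1})$. Since $P(z_0+z)P=P-Sh_1(z)P+O(|z|^2)$, the left side compressed by $P$ equals
\[
Ph_1P+P(h_2-h_1Sh_1)P+O(|z|^3).
\]
Hence Assumption \ref{ass:local} holds and $f_m=f_m^{\rm eff}$. For $m=2$, the relation $[D_l,y_l]=-i$ shows that $\fh$ is the Weyl quantization of $f_2$ plus the constant matrix
\[
\frac1{2i}\sum_{l=1}^dP\big(\partial_{X_l}h\,S\,\partial_{k_l}h-\partial_{k_l}h\,S\,\partial_{X_l}h\big)P\Big|_{z_0}.
\]
This is Meng's matrix $\widetilde{\mathcal M}$, because $(\partial P)(z_0)P=-S\,\partial h(z_0)P$.

\subsection{Main results}

The first result needs only the hypotheses of \cite[Theorem 3.3]{Meng}.

\begin{theorem}\label{th:sharp}
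Suppose that Assumption \ref{ass:local} holds. Let $v\in\cS(\R^d;\Ran P)$ satisfy $\fh v=\mu v$ and $\|v\|=1$. Put
\[
U_0=v,\qquad U_1=-SL_1v,\qquad U_2=-S(L_2v+L_1U_1),\qquad \Theta_\eps=\cT_{z_0}\Big(\chi_\eps\sum_{l=0}^m\eta^lU_l\Big).
\]
Then $\|\Theta_\eps\|=1+O(\eps)$ and $\|(H_\eps-e_0-\eps^{m/2}\mu)\Theta_\eps\|=O(\eps^{(m+1)/2})$.
\end{theorem}

\begin{assumption}[Elliptic well]\label{ass:well}
Assumption \ref{ass:local} holds, $f_m(z)$ is invertible on $\Ran P$ for every $z\ne0$, and the coefficients are of class $s\in[1,\infty]$ near $X_0$.
\end{assumption}

In this case $\fh$ is a globally elliptic system. We use the following standard facts; see \cite[Chapter IV]{Shubin}, and \cite[Chapter 3]{Parmeggiani} for systems. The operator $\fh$ is self-adjoint on the domain of $\Lambda^m$, and
\begin{equation}\label{eq:ell}
\|\Lambda^mv\|\le C(\|\fh v\|+\|v\|).
\end{equation}
Furthermore, $(\fh-\mu)v\in\cS$ implies $v\in\cS$. Let $(\mu_j)$ be the eigenvalues of $\fh$, repeated according to multiplicity, and set
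\[
\cJ_\eps=\{j:\ \eps^{m/2}|\mu_j|\le\lambda_0\}.
\]
Comparing $\fh^2+1$ with $\Lambda^{2m}$ by the min--max principle gives $\#\cJ_\eps\asymp\eps^{-d}$.

\begin{theorem}\label{th:main}
Suppose that Assumption \ref{ass:well} holds. For every small $\rho>0$ there is $\lambda_0>0$ with the following property. For $\eps$ small there are real numbers $E_j$ and orthonormal functions $\Theta_j\in H^r(\R^d)$, $j\in\cJ_\eps$, supported in $\{|\eps x-X_0|\le\rho\}$, such that:
\begin{enumerate}
\item[(i)] $\max_{j\in\cJ_\eps}\|(H_\eps-E_j)\Theta_j\|=\negl$.
\item[(ii)] $|E_j-e_0-\eps^{m/2}\mu_j|\le C\eps^{(m+1)/2}(1+|\mu_j|)^{1+1/m}$ for all $j\in\cJ_\eps$.
\item[(iii)] For each fixed $j$ there is an asymptotic expansion
\[
E_j\sim e_0+\eps^{m/2}\Big(\mu_j+\sum_{l\ge1}\mu_{j,l}\,\eps^{l/2}\Big),
\]
and $\|\Theta_j-\cT_{z_0}v_{j,\eps}\|=O(\eps^{1/2})$ for some normalized $v_{j,\eps}\in\Ker(\fh-\mu_j)$.
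\end{enumerate}
\end{theorem}

A converse requires information on all of phase space. Let $\Sigma=\{z:\ e_0\in\sigma(h(z))\}$.

\begin{assumption}\label{ass:global}
The coefficients are bounded with all their derivatives, and periodic in $X$ with respect to a discrete subgroup $\Gamma\subset\R^d$, possibly $\{0\}$. The set $\Sigma$ is finite modulo $\LL^*\times\Gamma$. Each of its points is an elliptic well of class $s$, with its own $J$ and $m$. For every $a>0$,
\[
\inf\{\dist(e_0,\sigma(h(z))):\ \dist(z,\Sigma)\ge a\}>0.
\]
\end{assumption}

The last condition follows from compactness when $\Gamma$ is a lattice. Choose a $\Gamma$-invariant set of representatives $z_\nu=(k_\nu,X_\nu)$ of $\Sigma$ modulo $\LL^*$.

\begin{theorem}\label{th:complete}
Suppose that Assumption \ref{ass:global} holds. There is an interval $I=[e_0-\lambda_1,e_0+\lambda_1]$, with $\lambda_1>0$ independent of $\eps$, such that for $\eps$ small the pairs $(E_{\nu,j},\Theta_{\nu,j})$ of Theorem \ref{th:main} at the wells $z_\nu$ can be chosen as follows.
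\begin{enumerate}
\item[(i)] The whole family $(\Theta_{\nu,j})$ is orthonormal, and $E_{\nu,j}$ depends on $z_\nu$ only modulo $\Gamma$.
\item[(ii)] There is a bounded self-adjoint $K_\eps$ with $\|K_\eps\|=\negl$ and $(H_\eps+K_\eps)\Theta_{\nu,j}=E_{\nu,j}\Theta_{\nu,j}$.
\item[(iii)] The $\Theta_{\nu,j}$ with $E_{\nu,j}\in I$ form an orthonormal basis of $\Ran\1_I(H_\eps+K_\eps)$.
\end{enumerate}
In particular, $\sigma(H_\eps)\cap[e_0-\lambda_1/2,e_0+\lambda_1/2]$ is covered by $O(\eps^{-d})$ intervals of negligible length, centered at the numbers $E_{\nu,j}$.
\end{theorem}

\section{Reference Hamiltonian \texorpdfstring{$\cR$}{R}}\label{sec:ref}

Suppose that Assumption \ref{ass:well} holds, and write $\cH=\cH_{z_0}-e_0$. Then
\begin{equation}\label{eq:form}
\cH=b_0(\eta y)+\frac\eta2\sum_{i=1}^d\big(D_i\,b_i(\eta y)+b_i(\eta y)D_i\big)+c_0\eta^2|D|^2,
\end{equation}
where $b_0(X)=h(k_0,X_0+X)-e_0$, $b_i(X)=\partial_{k_i}h(k_0,X_0+X)$, and $c_0$ is a real constant. The values of the $b_i$ are symmetric operators, bounded from $\cD$ to $\cK$. We take $\rho$ so small that the $b_i$ are of class $s$ near the cube $[-\rho,\rho]^d$. We give $\cD$ the graph norm of $h_0$.

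This section uses only the form \eqref{eq:form}. In particular, the number of variables $y$ need not equal the dimension of the crystal.

\subsection{Construction of \texorpdfstring{$\cR$}{R}}

Define the truncated operators
\[
\tilde a_i=a_i\1(a_i^*a_i\le M),\qquad
\tilde y_i=\frac{\tilde a_i+\tilde a_i^*}{\sqrt2},\qquad
\tilde D_i=\frac{\tilde a_i-\tilde a_i^*}{i\sqrt2}.
\]
The $\tilde y_i$ are self-adjoint and commute with each other, and $\|\eta\tilde y_i\|\le\sqrt2\,\delta<\rho$. Thus $b(\eta\tilde y)$ is defined by the joint functional calculus for every function $b$ on the cube.

Let $\widetilde\cH$ be \eqref{eq:form} with $(y,D)$ replaced by $(\tilde y,\tilde D)$. Obtain $\tilde L_l$ from $\widetilde\cH$ by expanding the $b_i$ in Taylor series and collecting the terms with the explicit factor $\eta^l$. For $0\le t\le1$, put
\[
W=\widetilde\cH-h_0,\qquad
F_t=\begin{cases}t\eta P\tilde L_1P,&m=1,\\ \eta^2P(t\tilde L_2-t^2\tilde L_1S\tilde L_1)P,&m=2,\end{cases}
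\]
\begin{equation}\label{eq:R}
\cR_t=h_0+\eta^m\fh P+tW-F_t,\qquad \cR=\cR_1 .
\end{equation}
The common domain is $\{u\in L^2(\R^d;\cD):\Lambda^mPu\in L^2\}$. The operator $\cR_0$ is the direct sum of $\eta^m\fh$ and $h_0|_{\Ran Q}$. The term $F_t$ cancels the contribution of $tW$ to the effective Hamiltonian, so that $\eta^m\fh$ remains the leading term for every $t$.

\subsection{Weighted estimates}

Consider the finite list made of the $b_i$ and of the coefficient functions in their integral Taylor remainders of orders $1$, $2$ and $3$. For $b$ in this list, the periodic function $\theta\mapsto b(\rho\cos\theta_1,\dots,\rho\cos\theta_d)$ is of class $s$, since Gevrey classes are stable under analytic substitutions \cite[Chapter 1]{Rodino}. Its Fourier series is the Chebyshev expansion
\begin{equation}\label{eq:Cheb}
b(X)=\sum_{\gamma\in\N^d}c_\gamma T_\gamma(X/\rho),\qquad T_\gamma(X)=\prod_iT_{\gamma_i}(X_i),\qquad |T_\gamma|\le1\ \text{ on }[-1,1]^d.
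\end{equation}
By integration by parts, $\|c_\gamma\|$ decays faster than any power of $|\gamma|$, and $\|c_\gamma\|\le C\exp(-c|\gamma|^{1/s})$ if $s<\infty$.

Let $\omega(t)=(t/L)^{1/s}$ if $s<\infty$. If $s=\infty$, let $\omega(t)=p\log(1+t/L)$, with $p$ arbitrary. In both cases $\omega$ is increasing and subadditive. By dominated convergence we can take $L$ so large, depending on $p$, that
\begin{equation}\label{eq:omega}
\sum_\gamma\|c_\gamma\|e^{2\omega(|\gamma|)}\le1+\sum_\gamma\|c_\gamma\|\quad\text{for every $b$ in the list},\qquad \omega(2)\le\omega_0 .
\end{equation}
Here $\omega_0\le1/2$ is a small constant depending only on $\fh$. We also allow $\omega=0$. Define two bounded functions of $N$:
\[
\zeta=\min(\eta\Lambda,\delta),\qquad w=\exp\omega\big(\min\{(N-M/8)_+,\,M/8\}\big).
\]
Write $\|u\|_w=\|wu\|$ and $\|u\|_{w,\cD}=\|wu\|_\cD$. Until the end of Lemma \ref{lem:apriori}, all constants are independent of $\eps$, $\delta$, $\omega$ and $t$.

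We say that an operator $B$ has \emph{order $j$} if, for every $a\in\R$,
\[
\|\zeta^aBu\|_w\le C_a\|\zeta^{a+j}u\|_{w,\cD}.
\]
An operator of order $j+1$ also has order $j$, with an extra factor $\delta$ in the constant. If $B$ and $B'$ have orders $j$ and $j'$, then $BSB'$ has order $j+j'$.

\begin{lemma}\label{lem:order}
The operators $W$, $W-\eta\tilde L_1$ and $W-\eta\tilde L_1-\eta^2\tilde L_2$ have orders $1$, $2$ and $3$ respectively. The operator
\[
B_t=P(tW-t^2WSW)P-F_t
\]
and its derivative $\partial_tB_t$ have order $m+1$. Finally,
\begin{equation}\label{eq:ellw}
\|\Lambda^mv\|_w\le C(\|\fh v\|_w+\|v\|_w).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a bounded operator $B$ changes $N$ by at most $l$. Then $B$ is a sum of $2l+1$ operators, each of which shifts $N$ by a fixed amount. They are the Fourier coefficients of $\theta\mapsto e^{i\theta N}Be^{-i\theta N}$, so their norms are at most $\|B\|$. For $|n-n'|\le l$ we have $\zeta(n)/\zeta(n')\le(1+l)^{1/2}$ and $w(n)/w(n')\le e^{\omega(l)}$. Therefore
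\begin{equation}\label{eq:band}
\|\zeta^awBw^{-1}\zeta^{-a}\|\le(2l+1)(1+l)^{|a|/2}e^{\omega(l)}\|B\|.
\end{equation}
The operator $T_\gamma(\eta\tilde y/\rho)$ has norm at most $1$ and changes $N$ by at most $|\gamma|$. Sum \eqref{eq:band} over \eqref{eq:Cheb}, and use the Cauchy--Schwarz inequality and \eqref{eq:omega}. This shows that $b(\eta\tilde y)$ has order $0$ for every $b$ in the list.

Next, $\|\eta\tilde a_iu\|$ and $\|\eta\tilde a_i^*u\|$ are at most $\|\zeta u\|$. Applying \eqref{eq:band} to $\eta\tilde y_i\zeta^{-1}$ and $\eta\tilde D_i\zeta^{-1}$ shows that $\eta\tilde y_i$ and $\eta\tilde D_i$ have order $1$. By Taylor's formula, the three operators in the statement are finite sums of products of at least $1$, $2$ and $3$ such factors with one constant or listed coefficient. This proves the first claim.

For $m=1$ we have $B_t=tP(W-\eta\tilde L_1)P-t^2PWSWP$. For $m=2$ we have $P\tilde L_1P=0$, so
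\[
B_t=tP(W-\eta\tilde L_1-\eta^2\tilde L_2)P-t^2P\big((W-\eta\tilde L_1)SW+\eta\tilde L_1S(W-\eta\tilde L_1)\big)P.
\]
This proves the second claim.

Finally, $\fh\Lambda^{-m}$ is bounded and changes $N$ by at most $2$. The same decomposition gives
\[
\|(w\fh w^{-1}-\fh)\Lambda^{-m}\|\le C(e^{\omega(2)}-1).
\]
For $\omega_0$ small, \eqref{eq:ellw} follows from \eqref{eq:ell} applied to $wv$.
\end{proof}

In particular, $\|Wu\|\le C\delta\|u\|_\cD$. Since $F_t$ is bounded and symmetric, the Kato--Rellich theorem shows that $\cR_t$ is self-adjoint for $\delta$ small.

\begin{lemma}\label{lem:apriori}
Let $\delta$ be small, $|\lambda|\le\delta$, and $(\cR_t-\lambda)u=f$. Put $v=Pu$, $q=Qu$ and $\kappa=(|\lambda|+\eta^m)^{1/m}$. Then
\begin{align}
\|\zeta^aq\|_{w,\cD}&\le C(\|\zeta^{a+1}v\|_w+\|f\|_w),\qquad a=0,1,\label{eq:q}\\
\eta^m\|\Lambda^mv\|_w&\le C(\kappa^m\|v\|_w+\|f\|_w).\label{eq:v}
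\end{align}
\end{lemma}

\begin{proof}
The $Q$ component of the equation is $q=S(f+\lambda q-tWu)$. Hence
\[
\|\zeta^aq\|_{w,\cD}\le C\big(\|f\|_w+\|\zeta^{a+1}v\|_w+\delta\|\zeta^aq\|_{w,\cD}\big).
\]
Absorbing the last term gives \eqref{eq:q}. Now write
\begin{equation}\label{eq:qprime}
q=-tSWv+q',\qquad q'=S(f+\lambda q-tWq).
\end{equation}
The $P$ component of the equation becomes
\[
\eta^m\fh v=Pf+\lambda v-B_tv-tPWq'.
\]
By Lemma \ref{lem:order}, $\|B_tv\|_w\le C\delta\|\zeta^mv\|_w$. By \eqref{eq:q} and $m\le2$,
\[
\|Wq'\|_w\le C\|\zeta q'\|_{w,\cD}\le C(\|f\|_w+\delta\|\zeta q\|_{w,\cD})\le C(\|f\|_w+\delta\|\zeta^mv\|_w).
\]
Since $\zeta\le\eta\Lambda$, estimate \eqref{eq:ellw} yields
\[
\eta^m\|\Lambda^mv\|_w\le C(\kappa^m\|v\|_w+\|f\|_w)+C\delta\,\eta^m\|\Lambda^mv\|_w .
\]
For $\delta$ small this is \eqref{eq:v}.
\end{proof}

We now fix $\delta$, taking it also smaller than $\dist(0,\sigma(h_0)\setminus\{0\})$. From here on, constants may depend on $\delta$.

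\subsection{Eigenvalues of \texorpdfstring{$\cR$}{R}}

\begin{proposition}\label{prop:eig}
For $\lambda_0$ small, and then $\eps$ small, $\cR$ has orthonormal eigenvectors $u_j$, $j\in\cJ_\eps$, with eigenvalues $\lambda_j\in[-2\lambda_0,2\lambda_0]$ satisfying
\begin{equation}\label{eq:eig}
|\lambda_j-\eta^m\mu_j|\le\min\Big\{C\eta^{m+1}(1+|\mu_j|)^{1+1/m},\ \tfrac12\eta^m(1+|\mu_j|)\Big\}.
\end{equation}
Their span contains the spectral subspace of $\cR$ for $[-\lambda_0/2,\lambda_0/2]$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:apriori} with $w=1$. Suppose that $u_n\rightharpoonup0$ is a Weyl sequence for $\cR_t$ at some $\lambda\in[-\delta,\delta]$. By \eqref{eq:v}, $\Lambda^mPu_n$ is bounded, so $Pu_n\to0$ by compactness. Then $Qu_n\to0$ by \eqref{eq:q}, a contradiction. Thus the spectrum of $\cR_t$ in $[-\delta,\delta]$ is discrete.

The family $\cR_t$ is self-adjoint and holomorphic of type (A). Its isolated eigenvalues of finite multiplicity are therefore given locally, with multiplicity, by analytic branches $\lambda(t)$ with analytic orthonormal eigenvectors \cite[Chapter VII, \S3]{Kato}. Let $u=v+q$ be a normalized eigenvector on such a branch. By \eqref{eq:v} and H\"older's inequality, $\|\zeta^av\|\le C\kappa^a$ for $0\le a\le m$. From \eqref{eq:q} and \eqref{eq:qprime} we then get
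\[
\|q\|+\|Wv\|\le C\kappa,\qquad \|Wq\|+\|q'\|\le C\kappa^m .
\]
The Feynman--Hellmann formula and \eqref{eq:qprime} give
\[
\lambda'(t)=\langle u,(W-\partial_tF_t)u\rangle=\langle v,\partial_tB_t\,v\rangle+2\operatorname{Re}\langle q',Wv\rangle+\langle q,Wq\rangle .
\]
The first term is at most $C\|\zeta^{(m+1)/2}v\|^2$ in modulus, and $(m+1)/2\le m$. Hence
\begin{equation}\label{eq:ode}
|\lambda'(t)|\le C(|\lambda(t)|+\eta^m)^{1+1/m}.
\end{equation}

Take $\lambda_0$ small and $\eta^m\le\lambda_0$. Then the right side of \eqref{eq:ode} is at most $(|\lambda|+\eta^m)/10$ as long as $|\lambda|\le2\lambda_0$. A branch that meets $[-\lambda_0,\lambda_0]$ therefore stays in the region of discrete spectrum, extends to all of $[0,1]$, and moves by less than $\lambda_0/2$. Along it, $|\lambda|+\eta^m$ changes by at most the factor $e^{1/10}$.

At $t=0$ the eigenvalues in $[-\lambda_0,\lambda_0]$ are the $\eta^m\mu_j$, $j\in\cJ_\eps$. Let $\lambda_j$ be the values of the corresponding branches at $t=1$. Integration of \eqref{eq:ode} gives \eqref{eq:eig}. Following branches backwards from $t=1$ proves the last statement.
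\end{proof}

\subsection{Comparison of \texorpdfstring{$\cR$ with $\cH$}{R with H}}

\begin{lemma}\label{lem:compare}
If $u=\Pi_{M/4}u$, then $\|(\cH-\cR)u\|\le\negl\|u\|_\cD$.
\end{lemma}

\begin{proof}
Let $\|u\|_\cD=1$. On $\Ran\Pi_{M-1}$, the operators $\tilde a_i,\tilde a_i^*$ agree with $a_i,a_i^*$. Thus $F_1u=\eta^m\fh Pu$ and $\cR u=\widetilde\cH u$.

Replace each $b_i$ by the sum of the terms of \eqref{eq:Cheb} with $|\gamma|\le M/4$. Call the resulting operators $\cH^{\rm pol}$ and $\widetilde\cH^{\rm pol}$. The coefficients have changed by a negligible amount in $C^1([-\rho,\rho]^d)$. Consequently $(\widetilde\cH-\widetilde\cH^{\rm pol})u$ is negligible, and $(\cH-\cH^{\rm pol})u$ is negligible on $\{|\eta y|\le\rho\}$.

No level above $M/2+2$ occurs in computing $\cH^{\rm pol}u$. Hence $\cH^{\rm pol}u=\widetilde\cH^{\rm pol}u$, and this function lies in $\Ran\Pi_M$ and has bounded norm. By Lemma \ref{lem:Hermite} it is exponentially small on $\{|\eta y|>\rho\}$. On that set $\cH u=\cH(1-\chi_\eps)u$, which is exponentially small by the same lemma.
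\end{proof}

\begin{proposition}\label{prop:decay}
Let $\lambda_0$ be small, $|\lambda|\le2\lambda_0$, and $(\cR-\lambda)u=f$. Put $u^\flat=\Pi_{M/4}u$. Then
\begin{align}
\|u\|_{w,\cD}&\le C(\|u\|+\|f\|_w),\label{eq:decay}\\
\|u-u^\flat\|+\|(\cH-\lambda)u^\flat-f\|&\le\big(Ce^{-\omega(M/8)}+\negl\big)(\|u\|+\|f\|_w).\label{eq:return}
\end{align}
\end{proposition}

\begin{proof}
We have $w=1$ where $N\le M/8$, and $\eta\Lambda\ge\delta/4$ elsewhere. Hence $v=Pu$ satisfies
\[
\|v\|_w\le\|v\|+(4/\delta)^m\eta^m\|\Lambda^mv\|_w .
\]
Insert this in \eqref{eq:v}. Since $\kappa^m\le3\lambda_0$, the second term can be absorbed when $\lambda_0$ is small. Together with \eqref{eq:q}, this gives
\[
\eta^m\|\Lambda^mv\|_w+\|u\|_{w,\cD}\le C(\|u\|+\|f\|_w).
\]
Where $N>M/4$ we have $w=e^{\omega(M/8)}$. So $u-u^\flat$ and $(\cR-\lambda)(u-u^\flat)$ have norm at most $Ce^{-\omega(M/8)}(\|u\|+\|f\|_w)$. Lemma \ref{lem:compare}, applied to $u^\flat$, completes the proof.
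\end{proof}

For $s<\infty$, the factor $e^{-\omega(M/8)}$ is negligible. For $s=\infty$ it is $O(\eps^p)$, where $p$ is arbitrary and does not affect $\delta$ or $\lambda_0$. Thus the left side of \eqref{eq:return} is negligible whenever $\|u\|+\|f\|_w$ is bounded by a power of $1/\eps$ that does not depend on $\omega$.

\section{From the reference Hamiltonian to approximate eigenfunctions}\label{sec:quasi}

\subsection{Proof of Theorem \ref{th:sharp}}

Let $U=\sum_{l\le m}\eta^lU_l$, and expand $(\cH_{z_0}-e_0-\eta^m\mu)U$ by \eqref{eq:Taylor}. The constant term is $h_0v=0$. For $m=1$, the coefficient of $\eta$ is
\[
h_0U_1+L_1v-\mu v=(\fh-\mu)v=0.
\]
For $m=2$, the coefficient of $\eta$ is $PL_1v=0$, and that of $\eta^2$ is
\[
h_0U_2+L_1U_1+L_2v-\mu v=(\fh-\mu)v=0.
\]
The residual is therefore $O_\cS(\eta^{m+1})$. Since $U$ is bounded in $\cS$, we have $(1-\chi_\eps)U=O_\cS(\eps^\infty)$. The residual estimate now follows from \eqref{eq:inter} and Lemma \ref{lem:trace}.

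The correctors take values in $\Ran Q$, so $\|U\|^2=1+O(\eps)$. Also $\langle\eta D\rangle^d\1(\eta D\notin\Omega^*)U=O(\eps^\infty)$. Lemma \ref{lem:trace} gives $\|\Theta_\eps\|=1+O(\eps)$.\qed

\subsection{Proof of Theorem \ref{th:main}, parts (i) and (ii)}

Take $u_j$ and $\lambda_j$ from Proposition \ref{prop:eig}, and set
\[
E_j=e_0+\lambda_j,\qquad \Theta_j^0=\cT_{z_0}(\chi_\eps u_j^\flat).
\]
Part (ii) is \eqref{eq:eig}. By Proposition \ref{prop:decay} with $f=0$, we have $\|u_j^\flat\|_\cD\le C$, and both $u_j-u_j^\flat$ and $(\cH-\lambda_j)u_j^\flat$ are negligible, uniformly in $j$. The latter family is tempered, so it is negligible in $\cS$. Lemma \ref{lem:Hermite}(a), Lemma \ref{lem:trace} and \eqref{eq:inter} show that $\|(H_\eps-E_j)\Theta_j^0\|=\negl$.

By Lemma \ref{lem:Hermite}(b), the Gram matrix $\mathsf G$ of the $\Theta_j^0$ differs from the identity by negligible entries. Its size is $O(\eps^{-d})$, so $\|\mathsf G-1\|=\negl$. The functions
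\[
\Theta_j=\sum_i(\mathsf G^{-1/2})_{ij}\Theta_i^0
\]
are orthonormal and have the required support. Since the $E_j$ are bounded, they satisfy (i).\qed

\subsection{Proof of Theorem \ref{th:main}, part (iii)}\label{sec:series}

Fix an eigenvalue $\mu$ of $\fh$, and let $\cE=\Ker(\fh-\mu)$. By \eqref{eq:eig}, exactly $\dim\cE$ eigenvalues of $\cR$ are $\eta^m\mu+O(\eta^{m+1})$. The rest of the spectrum is at distance at least $c\eta^m$ from $\eta^m\mu$. We label this cluster in increasing order and denote its spectral projection by $\Pi^\mu$.

\medskip
\noindent{\bf Step 1. Formal solution.} Put $\mathsf W=\sum_{l\ge1}\eta^lL_l$. We seek formal series $\mathsf U=\sum\eta^i\mathsf U_i$ and $\mathsf M=\sum\eta^i\mathsf M_i$, with linear maps $\mathsf U_i:\cE\to\cS(\R^d;\cD)$ and $\mathsf M_i:\cE\to\cE$, such that
\[
(h_0+\mathsf W)\mathsf U=\eta^m\mathsf U\mathsf M .
\]
We take $\mathsf U_0$ to be the inclusion and $\mathsf M_0=\mu$. With $\mathsf v=P\mathsf U$ and $\mathsf q=Q\mathsf U$, the equation is equivalent to
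\[
\mathsf q=S(\eta^m\mathsf q\mathsf M-\mathsf W\mathsf v-\mathsf W\mathsf q),\qquad
P(\mathsf W-\mathsf WS\mathsf W)\mathsf v+P\mathsf WS(\eta^m\mathsf q\mathsf M-\mathsf W\mathsf q)=\eta^m\mathsf v\mathsf M .
\]
The first equation determines $\mathsf q_i$ from coefficients of lower index. In the second, $P(\mathsf W-\mathsf WS\mathsf W)P=\eta^m\fh+O(\eta^{m+1})$. Its coefficient of $\eta^{m+i}$ therefore reads
\[
(\fh-\mu)\mathsf v_i-\mathsf M_i=\text{terms involving }\mathsf v_{<i},\ \mathsf M_{<i},\ \mathsf q_{\le m+i-2}.
\]
The right side is known, because $m\le2$. Projection onto $\cE$ determines $\mathsf M_i$. Since $\fh-\mu$ is bijective on $\cS\cap\cE^\perp$, we can then solve for $\mathsf v_i$ with values in $\cE^\perp$. For later use we note that
\begin{equation}\label{eq:M1}
\mathsf M_1\text{ is the compression of }L_2-L_1SL_1\text{ to }\cE\qquad\text{if }m=1.
\end{equation}

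\noindent{\bf Step 2. Identification with the cluster.} Truncate $\mathsf U$ and $\mathsf M$ at order $K>m$. For fixed $U\in\cS(\R^d;\cD)$ we have $(1-\Pi_{M/4})U=O_\cS(\eps^\infty)$, so $\cR U=\cH U+O(\eps^\infty)$ by Lemma \ref{lem:compare}. Hence $\cR\mathsf U=\eta^m\mathsf U\mathsf M+O(\eta^{K+1})$. The isometry $\mathsf I=\mathsf U(\mathsf U^*\mathsf U)^{-1/2}$ satisfies
\[
\cR\mathsf I=\eta^m\mathsf I\mathsf M'+O(\eta^{K+1}),\qquad
\mathsf M'=(\mathsf U^*\mathsf U)^{1/2}\mathsf M(\mathsf U^*\mathsf U)^{-1/2}=\mu+\eta\mathsf M_1+O(\eta^2).
\]
Since $\mathsf I^*\cR\mathsf I$ is Hermitian, we may replace $\mathsf M'$ by its Hermitian part, which is analytic in $\eta$.

The separation of the cluster gives $(1-\Pi^\mu)\mathsf I=O(\eta^{K+1-m})$. So $\Pi^\mu\mathsf I$ is within $O(\eta^{K+1-m})$ of a unitary map from $\cE$ onto $\Ran\Pi^\mu$. As $\|\cR\Pi^\mu\|=O(\eta^m)$, the cluster agrees with the ordered eigenvalues of $\eta^m\mathsf M'$ up to $O(\eta^{K+1})$. By Rellich's theorem, these eigenvalues are given for small $\eta>0$ by convergent power series. Since $K$ is arbitrary, the expansion follows. Its coefficients $\mu_{j,1}$ are the eigenvalues of $\mathsf M_1$.

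Finally, $\mathsf I=\mathsf U_0+O(\eta)$, so $u_j=v_{j,\eps}+O(\eta)$ with $v_{j,\eps}\in\cE$ normalized. Apply Lemma \ref{lem:Hermite}(b) to $u_j^\flat-\Pi_Mv_{j,\eps}$, and use $(1-\chi_\eps\Pi_M)v_{j,\eps}=O_\cS(\eps^\infty)$. This gives $\|\Theta_j-\cT_{z_0}v_{j,\eps}\|=O(\eta)$.\qed

\section{Proof of Theorem \ref{th:complete}}\label{sec:complete}

We first reduce a lower bound for $H_\eps-E$ to solving the lifted equation approximately, for one Gaussian wave packet at a time. In this section and the next, $H_\eps$ is essentially self-adjoint on $C_c^\infty$, so its domain contains $\cT_z\cS(\R^d;\cD)$. We put $\ell=d+1$.

\begin{lemma}\label{lem:criterion}
There is a constant $c_d>0$, depending only on $d$, with the following property. Let $E\in\R$ and $R>0$, and let $\cZ$ be a subspace of $L^2(\R^d)$. Suppose that each point of $\R^{2d}/(\LL^*\times\{0\})$ has a representative $z$ such that, for every unit vector $e\in\cK$, there are $\phi\in\cS(\R^d;\cD)$ and $\phi'\in\cS(\R^d;\cK)$ with
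\[
\cT_z\phi'\in\cZ,\qquad \|\Lambda^\ell\phi\|\le R,\qquad
\big\|\Lambda^\ell\big((\cH_z-E)\phi+\phi'-g\otimes e\big)\big\|\le c_d .
\]
Then $\|\psi\|\le c_d^{-1}R\,\|(H_\eps-E)\psi\|$ for all $\psi\in\cZ^\perp$ in the domain of $H_\eps$.
\end{lemma}

\begin{proof}
For $\psi\in L^2(\R^d)$, define $\psi_{z,\alpha}\in\cK$ by $\langle e,\psi_{z,\alpha}\rangle=\langle\cT_z(g_\alpha\otimes e),\psi\rangle$. Explicitly,
\[
\psi_{z,\alpha}=|\Omega|^{1/2}\eps^{d/4}\big(\cU[g_\alpha(\eta\,\cdot-X/\eta)\psi]\big)_k .
\]
Its norm is $\LL^*$-periodic in $k$. By \eqref{eq:Bloch} and $|\Omega||\Omega^*|=(2\pi)^d$,
\[
\int_{\Omega^*\times\R^d}\|\psi_{z,\alpha}\|^2dz=(2\pi\eps)^d\|\psi\|^2 .
\]
Put $[\psi]_z^2=\sum_\alpha(1+|\alpha|)^{-\ell}\|\psi_{z,\alpha}\|^2$ and $C_d^2=\sum_\alpha(1+|\alpha|)^{-\ell}<\infty$. Then
\[
|\langle\cT_z\phi,\psi\rangle|\le\|\Lambda^\ell\phi\|\,[\psi]_z,\qquad
\int_{\Omega^*\times\R^d}[\psi]_z^2\,dz=C_d^2(2\pi\eps)^d\|\psi\|^2 .
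\]
Now let $\psi\in\cZ^\perp$ be in the domain. Apply $\cT_z$ to the approximate equation, pair with $\psi$, use \eqref{eq:inter}, and take the supremum over $e$. This gives
\[
\|\psi_{z,0}\|\le c_d[\psi]_z+R\,[(H_\eps-E)\psi]_z .
\]
Taking $L^2$ norms in $z$, we get $\|\psi\|\le c_dC_d\|\psi\|+RC_d\|(H_\eps-E)\psi\|$. Choose $c_d=1/(2C_d)$.
\end{proof}

We now prove the theorem. There are finitely many wells modulo $\Gamma$, so we can use the same $\rho$, $\delta$ and $\lambda_0$ for all of them. We take $\rho$ so small that the closed balls of radius $\rho$ around distinct points $X_\nu$ are disjoint. We take $\delta$ so small that Lemma \ref{lem:Hermite}(c) applies to any two distinct wells with the same $X_\nu$.

\medskip
\noindent{\bf Step 1. Construction of $K_\eps$.} The operator $\cH_{z_\nu}$ depends on $z_\nu$ only modulo $\Gamma$, so we may use the same $u_j$ and $\lambda_j$ at all translates of a well. The functions $\Theta^0_{\nu,j}$ at distinct points $X_\nu$ have disjoint supports. At a given point there are $O(\eps^{-d})$ of them, and they are orthonormal up to a negligible error by Lemma \ref{lem:Hermite}(b),(c). Orthonormalizing at each point as before proves (i).

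Let $\cZ$ be the closed span of the $\Theta_{\nu,j}$, and $\mathsf P$ the orthogonal projection onto it. Define
\[
\mathsf r=\sum_{\nu,j}\big|(H_\eps-E_{\nu,j})\Theta_{\nu,j}\big\rangle\big\langle\Theta_{\nu,j}\big| .
\]
The disjointness of the supports gives $\|\mathsf r\|=\negl$. Since $H_\eps$ is closed, $\cZ$ lies in its domain, and $\mathsf P\mathsf r$ is self-adjoint. Thus $K_\eps=-\mathsf r-\mathsf r^*+\mathsf P\mathsf r$ is self-adjoint and $K_\eps\mathsf P=-\mathsf r$. This proves (ii), and shows that $\cZ$ reduces $H_\eps+K_\eps$.

It remains to verify the hypothesis of Lemma \ref{lem:criterion} for $E=e_0+\lambda\in I$. We take $\lambda_1\le\lambda_0/4$.

\medskip
\noindent{\bf Step 2. Points far from the wells.} Let $\dist(z,\Sigma)\ge\delta/10$, with $k\in\Omega^*$. For $\lambda_1$ small, Assumption \ref{ass:global} and elliptic regularity bound $(h(z)-E)^{-1}:\cK\to\cD$ uniformly. Take
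\[
\phi=g\otimes(h(z)-E)^{-1}e,\qquad \phi'=0.
\]
By Taylor's formula, $\|\Lambda^\ell(\cH_z-h(z))\phi\|=O(\eta)$ uniformly in $z$ and $e$. This is the required estimate.

\medskip
\noindent{\bf Step 3. Points near a well.} Let $z=z_\nu+(k',X')$ with $|(k',X')|\le\delta/10$. The unitary operator
\[
(\tau U)(y)=e^{ik'\cdot(y/\eta+X_\nu/\eps)}U(y-X'/\eta)
\]
satisfies $\cT_z=\cT_{z_\nu}\tau$ and $\tau\cH_z=\cH_{z_\nu}\tau$. Both $\tau$ and $\tau^{-1}$ change each norm $\|\Lambda^p\cdot\|$ by at most a power of $1/\eps$.

In the coherent state $\tau g$, the operator $N$ has a Poisson distribution with mean $|(k',X')|^2/(2\eps)\le M/100$. Hence $\|e^{N/2}\tau g\|\le e^{M/100}$. Since $\omega(1)\le1/2$, subadditivity gives $w\le1+e^{(N-M/8)/2}$. Therefore
\begin{equation}\label{eq:coherent}
\|\tau g\|_w\le2 .
\end{equation}

Let $\cR$ and $u_j$ be the objects of Section \ref{sec:ref} at $z_\nu$. Put
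\[
f_0=\tau g\otimes e,\qquad \beta_j=\langle u_j,f_0\rangle,\qquad f=f_0-\sum_j\beta_ju_j .
\]
By Proposition \ref{prop:eig}, there is $u$ with $(\cR-\lambda)u=f$ and $\|u\|\le4/\lambda_0$. By \eqref{eq:coherent} and \eqref{eq:decay}, $\|f\|_w\le C\eps^{-d}$. Proposition \ref{prop:decay} and Lemma \ref{lem:Hermite}(a) now show that
\[
(\cH_{z_\nu}-E)u^\flat+\sum_j\beta_j\chi_\eps u_j^\flat-f_0
\]
is negligible in $L^2$. It is tempered, so it is negligible in $\cS$. We can therefore take
\[
\phi=\tau^{-1}u^\flat,\qquad \phi'=\tau^{-1}\sum_j\beta_j\chi_\eps u_j^\flat .
\]
Indeed, $\cT_z\phi'=\sum_j\beta_j\Theta^0_{\nu,j}\in\cZ$, and $\|\Lambda^\ell\phi\|$ is bounded by a fixed power of $1/\eps$.

\medskip
\noindent{\bf Step 4. Conclusion.} By Lemma \ref{lem:criterion}, there is a fixed $K$ such that
\[
\|(H_\eps+K_\eps-E)\psi\|\ge(c\eps^K-\|K_\eps\|)\|\psi\|
\]
for $E\in I$ and all $\psi\in\cZ^\perp$ in the domain. Since $\|K_\eps\|$ is negligible, the restriction of $H_\eps+K_\eps$ to $\cZ^\perp$ has no spectrum in $I$. This proves (iii). The last assertion follows because $\sigma(H_\eps)$ lies within $\|K_\eps\|$ of $\sigma(H_\eps+K_\eps)$.\qed

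\section{Application: Landau levels}\label{sec:Landau}

Let $d=2$, and consider a periodic crystal in a weak constant magnetic field:
\[
H_\eps=T\big(-i\nabla_x+\bA_{\rm per}(x)+\eps(x_2,-x_1)\big)+V_{\rm per}(x).
\]
The strength of the field is absorbed in $\eps$, and the opposite sign is treated in the same way. Here $h(k,X)=h_{\rm per}(k+(X_2,-X_1))$, where $h_{\rm per}(\xi)$ is the Bloch Hamiltonian at $\eps=0$.

Call $\xi_0$ a \emph{Landau point} if $h_{\rm per}$ satisfies Assumption \ref{ass:local} at $\xi_0$, and the corresponding $f_m(\xi)$ is invertible for $\xi\in\R^2\setminus\{0\}$. Nondegenerate extrema of a simple band are Landau points with $m=2$. The Dirac points of honeycomb potentials \cite{FW} are Landau points with $m=1$. The proof below shows that the effective Hamiltonian at $z_0=(\xi_0,0)$ is unitarily equivalent to $\fh'\otimes1$, with $\fh'$ globally elliptic in one variable. We now let $(\mu_j)$ denote the eigenvalues of $\fh'$, that is, the Landau levels.

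\begin{theorem}\label{th:Landau}
\begin{enumerate}
\item[(i)] At a Landau point, all conclusions of Theorem \ref{th:main} hold with $s=1$ and $\#\cJ_\eps\asymp\eps^{-1}$.
\item[(ii)] Suppose that $\{\xi:e_0\in\sigma(h_{\rm per}(\xi))\}$ consists, modulo $\LL^*$, of finitely many Landau points $\xi_\nu$. Then there are $\lambda_1,c_1>0$ such that, for $\eps$ small, every $E\in\sigma(H_\eps)$ with $|E-e_0|\le\lambda_1$ lies within $e^{-c_1/\eps}$ of one of the numbers $E_{\nu,j}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operators $(a_2-ia_1)/\sqrt2$ and $(a_2+ia_1)/\sqrt2$ are a unitary recombination of $a_1,a_2$. So there is a unitary $\cV$ on $L^2(\R^2)$ that fixes $g$, commutes with $N$, and conjugates them to $a_1,a_2$. In particular,
\[
\cV^*(D_1+y_2)\cV=\sqrt2\,y_1,\qquad \cV^*(D_2-y_1)\cV=\sqrt2\,D_1 .
\]
If $k+(X_2,-X_1)=\xi_0$, it follows that $\cV^*(\cH_z-e_0)\cV=\cH'\otimes1$. The operator $\cH'$ has the form \eqref{eq:form} in the single variable $y_1$, with polynomial coefficients. Its effective Hamiltonian $\fh'$ has the elliptic symbol $f_m(\sqrt2X,\sqrt2k)$.

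Apply Section \ref{sec:ref} to $\cH'$ with $s=1$. The functions $\cV(u_j^\flat\otimes g)$ lie in $\Ran\Pi_M$, and the arguments of Section \ref{sec:quasi} apply to them unchanged. This proves (i).

For (ii), suppose that $E=e_0+\lambda$ is at distance at least $e^{-c_1/\eps}$ from all the $E_{\nu,j}$, with $|\lambda|\le\lambda_1\le\lambda_0/4$. We use Lemma \ref{lem:criterion} with $\cZ=\{0\}$. Given $z$, put $\xi=k+(X_2,-X_1)$.

If $\xi$ is at distance at least $\delta/10$ from all the points $\xi_\nu+\LL^*$, choose the representative with $\xi\in\Omega^*$. Then Step 2 of Section \ref{sec:complete} applies.

Otherwise, choose the representative with $|\xi-\xi_\nu|\le\delta/10$. Let $z_\nu=(k+\xi_\nu-\xi,X)$, and define $\tau$ as in Step 3. The function $\cV^*\tau g$ is a product $g'\otimes g''$ of coherent states, and $g'$ satisfies \eqref{eq:coherent}. For the reference Hamiltonian of $\cH'$, Proposition \ref{prop:eig} gives a solution of
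\[
(\cR-\lambda)u=g'\otimes e,\qquad \|u\|\le e^{c_1/\eps}.
\]
Put $\phi=\tau^{-1}\cV(u^\flat\otimes g'')$. By \eqref{eq:return}, the residual $(\cH_z-E)\phi-g\otimes e$ has norm $O(e^{(c_1-c_2)/\eps})$, where $c_2>0$ does not depend on $c_1$. Its norm $\|\Lambda^{2\ell}\cdot\|$ is $O(\eps^{-K}e^{c_1/\eps})$ for some $K$. If $c_1<c_2/2$, then \eqref{eq:interp} shows that its norm $\|\Lambda^\ell\cdot\|$ tends to zero. Lemma \ref{lem:criterion} gives $E\notin\sigma(H_\eps)$.
\end{proof}

\section{Application: exponentially flat bands}\label{sec:flat}

Let the coefficients be $\LL$-periodic in $X$ as well, and let $\eps=p/q$ with $p,q$ positive integers. Then $H_\eps$ is $q\LL$-periodic. Denote its Bloch fibers by $h_q(k)$.

\begin{corollary}\label{cor:flat}
The following bounds are uniform in $p$ and $q$.
\begin{enumerate}
\item[(i)] Under Assumption \ref{ass:well}, $\displaystyle\max_{j\in\cJ_\eps}\sup_k\dist\big(E_j,\sigma(h_q(k))\big)=\negl$.
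\item[(ii)] Under Assumption \ref{ass:global}, every Bloch band of $H_\eps$ that meets $[e_0-\lambda_1/4,e_0+\lambda_1/4]$ has width $\negl$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) we periodize, as in \cite[Section 10]{Meng}. Since $q\ge1/\eps$ and $\rho$ is small, the $q\LL$-translates of the ball containing the support of $\Theta_j$ are disjoint. For every $k$, the function $\sum_{R\in q\LL}\Theta_j(x+R)e^{-ik\cdot(x+R)}$ therefore has norm $1$ on the supercell. Its residual for $h_q(k)-E_j$ has norm $\|(H_\eps-E_j)\Theta_j\|$.

For (ii), a band is an interval contained in $\sigma(H_\eps)$. By Theorem \ref{th:complete}, the part of $\sigma(H_\eps)$ within $\lambda_1/2$ of $e_0$ has negligible measure.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proposition}
\begin{enumerate}
\item[(a)] For each $m\in\{1,2\}$ there are an operator satisfying Assumption \ref{ass:well} and an eigenvalue $\mu$ of $\fh$ with $\dist(e_0+\eps^{m/2}\mu,\sigma(H_\eps))\ge c\,\eps^{(m+1)/2}$.
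\item[(b)] There is an operator with analytic coefficients that satisfies the hypotheses of Theorem \ref{th:sharp}, with $m=2$, $e_0=0$ and $z_0=0$, and has the following property. For each $R>0$ there is $c>0$ such that $\|(H_\eps-E)\psi\|\ge c\eps^2\|\psi\|$ whenever $\eps$ is small, $|E|\le R\eps$, and $\psi\in H^2$ is supported in $\{|\eps x|\le1/5\}$.
\item[(c)] For Schr\"odinger operators with $d=1$, every $\psi\in H^2$ supported in $\{|\eps x-X_0|\le\rho\}$ satisfies $\|(H_\eps-E)\psi\|\ge e^{-C/\eps}\|\psi\|$, uniformly for bounded $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $m=1$, take $d=1$, $\LL=\pi\Z$, $T(\xi)=\xi^2$, $\bA=0$ and
\[
V=2\beta(X)\cos2x+t\beta(X)^2,\qquad \beta(X)=\beta_0\tanh X,\qquad t\in\{0,1\}.
\]
The first gap of the Mathieu operator $-\partial_x^2+2\beta\cos2x$ has endpoints $1\pm|\beta|+O(\beta^2)$. So for $\beta_0>0$ small and $e_0=1$, Assumption \ref{ass:global} holds with $\Gamma=\{0\}$ and the single well $z_0=(1,0)$. There $\fh=2D\sigma_3+\beta_0y\sigma_1$, whose kernel is spanned by one normalized function $v$. By \eqref{eq:M1}, the corresponding coefficients $\mu_{j,1}$ for $t=0$ and $t=1$ differ by $\beta_0^2\|yv\|^2>0$. One of them is nonzero, and Theorem \ref{th:complete} gives the claim with $\mu=0$.

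For $m=2$ we use a classical resonance. Take $d=2$ and $H_\eps=-\Delta+V(\eps x)$. Here $V$ is positive away from $0$, equals $1$ outside a compact set, and equals $X_1^2+4X_2^2+X_1^2X_2$ near $0$. Assumption \ref{ass:global} holds with $e_0=0$, and $\fh=|D|^2+y_1^2+4y_2^2$. Its eigenvalue $\mu=7$ is double, with quantum numbers $(2,0)$ and $(0,1)$. All the $L_l$ preserve functions independent of $x$, so $\mathsf q=0$ in Section \ref{sec:series}. Hence $\mathsf M_1$ is the compression of $y_1^2y_2$ to the eigenspace. This matrix is off-diagonal and nonzero, so both of its eigenvalues are nonzero. Theorem \ref{th:complete} again gives the claim.

(b) Take $H_\eps=-\partial_{x_1}^2+(-i\partial_{x_2}+1-e^{\eps x_1})^2$. Then $\fh=D_1^2+(D_2-y_1)^2$ is a Landau Hamiltonian, which has Schwartz eigenfunctions. The Fourier transform in $x_2$ gives the operators
\[
H(\xi)=-\partial_{x_1}^2+(\xi+1-e^{\eps x_1})^2 .
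\]
For $|\xi|\ge1/2$, the potential is at least $1/16$ on the support of $\hat\psi(\cdot,\xi)$. For $|\xi|\le1/2$, $H(\xi)$ is a Morse operator \cite{Morse}. Its essential spectrum is $[(\xi+1)^2,\infty)$, and its eigenvalues are
\[
\eps(2n+1)(\xi+1)-\eps^2(n+\tfrac12)^2,\qquad 0\le n<(\xi+1)/\eps-\tfrac12 .
\]
Only a bounded number of them lie below $(R+1)\eps$, and each has slope at least $\eps$ in $\xi$. So the set of $|\xi|\le1/2$ with $\dist(E,\sigma(H(\xi)))\le c\eps^2$ has measure at most $C_Rc\,\eps$.

By the support condition and the Cauchy--Schwarz inequality, $\|\hat\psi(\cdot,\xi)\|^2\le\eps^{-1}\|\psi\|^2$ for every $\xi$. For $c$ small, this set therefore carries at most half of $\|\hat\psi\|^2$. Off this set, $\|(H(\xi)-E)\hat\psi(\cdot,\xi)\|\ge c\eps^2\|\hat\psi(\cdot,\xi)\|$. Plancherel's formula gives the claim.

(c) The function $\psi$ solves $(H_\eps-E)\psi=f$ with zero Cauchy data at the left end of an interval of length $2\rho/\eps$. The coefficients are uniformly bounded there, so Gronwall's inequality gives $\|\psi\|\le e^{C/\eps}\|f\|$.
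\end{proof}

\appendix
\section{Estimates on two-scale wavefunctions}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
Let $\widehat U(x,\xi)=\int e^{-i\xi\cdot y}U(x,y)\,dy$. Fourier inversion gives
\begin{equation}\label{eq:synth}
\cT_zU(x)=\frac{|\Omega|^{1/2}\eps^{d/4}}{(2\pi\eta)^d}\int_{\R^d}e^{i(k+k')\cdot x}e^{-ik'\cdot X/\eps}\,\widehat U(x,k'/\eta)\,dk'.
\end{equation}
If $k'$ is restricted to $\Omega^*+G$, the right side is an inverse Bloch transform. Then \eqref{eq:Bloch} and Plancherel's formula give $\|\cT_zU\|=\|U\|$. In general,
\[
\|\cT_zU\|\le\sum_{G\in\LL^*}\|\1(\eta D\in\Omega^*+G)U\|\le C\|\langle\eta D\rangle^dU\|,
\]
by the Cauchy--Schwarz inequality and $\sum_G\langle G\rangle^{-2d}<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Hermite}]
The operator $y_i$ changes $N$ by one, and $\|y_iv\|\le\sqrt2\|\Lambda v\|$. Hence, for $u\in\Ran\Pi_M$,
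\[
\|(\eta y_i)^Mu\|\le(2\eta\sqrt M)^M\|u\|\le(2\delta)^M\|u\| .
\]
It follows that $\|\1(|\eta y_i|\ge4\delta)u\|\le2^{-M}\|u\|$. The same argument applies to $D_i$ and to the $\cD$ norm. Summing over $i$ proves the last assertion.

Take $\delta$ so small that $C_0\delta<\rho/2$ and $\Omega^*$ contains the closed ball of radius $C_0\delta$. Then $(1-\chi_\eps)u$ is tempered and exponentially small in the $\cD$ norm. By \eqref{eq:interp} it is exponentially small in $\cS(\R^d;\cD)$. Since $\cH_z$ maps $\cS(\R^d;\cD)$ to $\cS(\R^d;\cK)$ with bounds uniform in $\eps$, part (a) follows.

By (a) and Lemma \ref{lem:trace}, we can replace $\chi_\eps u$ by $u$ in (b) and (c). We can then replace $u$ by $\1(|\eta D|<C_0\delta)u$, because
\[
\|\langle\eta D\rangle^d\1(|\eta D|\ge C_0\delta)u\|^2\le\|\1(|\eta D|\ge C_0\delta)u\|\,\|\langle\eta D\rangle^{2d}u\|\le C2^{-M}.
\]
We do the same with $u'$. On such functions $\cT_z$ is isometric, which proves (b). In case (c), formula \eqref{eq:synth} shows that the two resulting functions have Bloch transforms with disjoint supports.
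\end{proof}

\end{document}
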